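\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\operatorname{avg}}

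\begin{document}
\title[Finite-State Contract Theory with Many Risk-Averse Agents]{Finite-State Contract Theory with Many Risk-Averse Agents: Lotteries and the Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite-state contract theory model of Carmona and Wang with $N$ risk-averse agents, nonlinear transition rates, and contracts which may depend on the paths of all the agents. We prove that the principal's value is within $C/\sqrt N$ of the value of a McKean-Vlasov control problem, and that this rate is optimal. The limit problem has one more control than that of Carmona and Wang, a martingale which represents lotteries. For risk-neutral agents the two problems have the same value, and we solve them without the linear-quadratic structure. For every other utility in our class, the two values differ in some linear-quadratic model with two states.
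\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A health authority which pays people to relocate, or a firm which rewards its employees, deals with a population that is large but finite. Such a \emph{principal} can make each payment depend on what she has seen of all the \emph{agents}, and she must anticipate the equilibrium that her payments will produce. Mean field models replace the population by one representative agent who is paid according to his own history. Does this simplification preserve the principal's problem? If it does, how large is the error? If it does not, which problem should she solve instead? We answer these questions for agents with finitely many states.

\vspace{2mm}
The basic tool of continuous-time contract theory is Sannikov's use of the agent's continuation utility as a state variable \cite{San}. It was made systematic in \cite{CPT} and extended to several agents in \cite{EP,HS}. Elie, Mastrolia and Possama\"i \cite{EMP} applied it to a field of agents driven by Brownian motions, and Carmona and Wang \cite{CW} to a field of agents with finitely many states. The latter paper reduces the principal's problem to a McKean-Vlasov control problem. It solves this problem when the rates are linear in the effort, the costs are quadratic, and the agents are risk-neutral in the terminal payment. Its journal version states the solution for a class of models with concave rewards, and \cite{ACDL} treats related models numerically.

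\vspace{2mm}
Less is known about the link with finite populations. Convergence was checked on solvable examples in \cite{EMP}; see also \cite{ABE} for heterogeneous agents. The closest general result is due to Djete \cite{Dj1}, who proves convergence for diffusions by compactness. He works with approximate equilibria, and with contracts made of a function of the agent's own terminal state and a part shared by all the agents. Cooperating agents are treated in \cite{Dj2}. When a planner dictates the actions, sharp rates were obtained by Cecchin \cite{Cec} for finitely many states and by Munoz \cite{Mun} for diffusions. These rates do not cover risk-averse agents under moral hazard. There the principal also chooses how much of each agent's risk is borne by every other agent, which gives her of the order of $N^2$ unbounded controls.

\vspace{2mm}
In this paper we start from $N$ agents, arbitrary square integrable contracts and exact Nash equilibria. We show that the principal's value $V_N$ satisfies
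\[
|V_N-\bar V|\le \frac{C}{\sqrt N},
\]
where $\bar V$ is the value of a McKean-Vlasov control problem. The rate cannot be improved. We need neither convex costs nor unique best responses. The limit $\bar V$ is in general \emph{not} the value $V$ of \cite{CW}. With finitely many agents, the jump times give the principal a source of randomness. It survives in the limit in the form of lotteries, some individual and some common to the whole field.

\vspace{2mm}
We then determine for which utilities the lotteries matter. If the agents are risk-neutral, then $\bar V=V$, and we extend the explicit solution of \cite{CW} to general rates and costs. For every other utility in our class, we give a linear-quadratic model in which $\lim V_N<V$. Our class consists of the concave utilities whose slopes are bounded and bounded away from zero. Exponential and logarithmic utilities and limited liability are not covered, and we do not claim that optimal contracts exist for risk-averse agents.

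\vspace{2mm}
Several ideas come from elsewhere. Lotteries are a classical remedy for the non-convexities of incentive problems \cite{AS,KLP,PT}, and randomization is used in \cite{KP} to obtain optimal contracts in continuous time. Our lower bound builds a mean field competitor from a realization of the finite system, as do the shadow flows of \cite{Mun}, although we proceed by duality. Its key estimate is a version, for random convex functions, of the principle that few agents can be pivotal \cite{ANS}. The risk-neutral contract charges each agent his marginal social cost, as in \cite{CDDL}, and in that case the rate of convergence is essentially the one found in \cite{Cec}.

\vspace{2mm}
Section \ref{sec:model} describes the model. Section \ref{sec:mkv} derives the control problem and states the main theorem. The proof occupies Sections \ref{sec:sim} to \ref{sec:remove}. We solve the risk-neutral model in Section \ref{sec:rn}, and we conclude with two-state examples in Section \ref{sec:ex}.

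\section{\textbf{Model Setup}}\label{sec:model}

\subsection{Notations and Assumptions}
The state space is $E=\{1,\dots,m\}$ with $m\ge2$, and $\cS$ is the simplex with vertices $e_1,\dots,e_m$. Vectors are measured in the $\ell^1$ norm. We fix a horizon $T$, an initial law $p^\circ\in\cS$, a reservation cost $\kappa$, a compact set of actions $A\subset\R^d$ and a compact interval $R$ of payment rates. The Legendre transform of $f$ is $f^*(\theta)=\sup_w\{\theta w-f(w)\}$.

The number of agents is $N\le\infty$, and $\avg_k$ is the average over the agents. When $N=\infty$ there is a single representative agent and $1/\sqrt N=0$. Constants denoted by $C$ depend only on the data of the model. They never depend on $N$, on the contract, or on a discretization.

\begin{hypothesis}\label{h:data}
(i) The transition rates $q_{ij}(t,a,p)$, $i\ne j$, the agents' costs $c_i(t,a,p)$ and the principal's costs $c_0(t,p)$ and $C_0(p)$ are continuous, and Lipschitz in $(a,p)\in A\times\cS$ uniformly in $t$. The rates are positive, hence bounded below by some $\underline q>0$.

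\noindent(ii) The running utility $u:R\to\R$ is continuous. The terminal utility $U:\R\to\R$ is increasing and concave, and its slopes are bounded and bounded away from zero.
\end{hypothesis}

We set $G=U^{-1}$. This function is convex, with asymptotic slopes $0<\theta_-\le\theta_+<\infty$. The domain $\Theta$ of $G^*$ is an interval with endpoints $\theta_\pm$. For $z\in\R^m$ with $z_i=0$, the agent's Hamiltonian in state $i$ is
\[
H_i(t,z,a,p):=\sum_{j\ne i}q_{ij}(t,a,p)z_j-c_i(t,a,p).
\]

\begin{hypothesis}\label{h:sel}
There is a constant $L$ with the following property. Whenever $a$ maximizes $H_i(t,z,\cdot,p)$, there is an $L$-Lipschitz map $\fa:[0,T]\times\cS\to A$ such that $\fa(t,p)=a$ and $\fa(t',p')$ maximizes $H_i(t',z,\cdot,p')$ for all $(t',p')$.
\end{hypothesis}

\begin{remark}
Assumption \ref{h:sel} replaces the uniqueness and the Lipschitz dependence on $z$ assumed in \cite{CW}. It holds with $L=0$ if each $q_{ij}$ and $c_i$ is a function of $(t,p)$ plus a function of $a$. This includes the linear-quadratic model, and $A$ may be finite. It also holds if $A$ is convex, $q_{ij}=\bar q_{ij}(t,p)+\lambda_{ij}\cdot a$, and $c_i$ is strongly convex in $a$ with $\nabla_ac_i$ Lipschitz.

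The condition on the slopes of $U$ ensures that $\xi$ and $U(\xi)$ are square integrable together. The compactness of $R$ is no restriction if $u$ is increasing on $\R$ and the functions $r-\theta_\pm u(r)$ have minimizers $r_-\le r_+$. Indeed, project the payment rate on $[r_-,r_+]$ and add the difference in utility to $U(\xi)$. Path by path, the agent's cost is unchanged and the principal's cost does not increase.
\end{remark}

\subsection{State Processes and Lotteries}
Under the reference measure $\PP$, the states $X^k$ of the agents are independent Markov chains with unit transition rates and initial law $p^\circ$. A \emph{lottery scheme} consists of finitely many equally spaced dates, from $0$ to $T$, at which independent uniform variables are drawn and revealed. If $N<\infty$, there is one public draw per date. If $N=\infty$, there are two, a \emph{common} draw and an \emph{individual} draw, and $\zeta^0$ denotes the family of the common draws. In the model \emph{without lotteries}, the only date is $0$ and nothing is drawn. The filtration $(\cF_t)$ is generated by the states and the draws, and $\cF_{0-}$ is trivial.

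If $N<\infty$, we set $p_t=\avg_ke_{X^k_t}$. If $N=\infty$, then $p$ is a continuous $\cS$-valued process adapted to the common draws. A strategy is a predictable $A$-valued process $\alpha^k$. Given the strategies, let $\Q\sim\PP$ be the Girsanov measure under which $X^k$ jumps from $i$ to $j$ at rate $q_{ij}(t,\alpha^k_t,p_{t-})$. Under $\Q$ the initial law is unchanged, and each draw is still uniform and independent of the past. For fixed $N$, the densities $d\Q/d\PP$ are bounded in every $L^s(\PP)$, $s<\infty$. We write $\E$ for the expectation under $\Q$.

\subsection{Contracts and Nash Equilibria}
A contract gives each agent a predictable $R$-valued payment rate $r^k$ and a terminal payment $\xi^k\in L^2(\cF_T,\PP)$. With $c^k_t:=c_{X^k_t}(t,\alpha^k_t,p_t)$, the cost of agent $k$ is
\[
J^k:=\E\Big[\int_0^T\big(c^k_t-u(r^k_t)\big)dt-U(\xi^k)\Big].
\]

\begin{definition}
If $N<\infty$, the strategies form a Nash equilibrium if no agent $k$ can lower $J^k$ by changing the process $\alpha^k$ alone. If $N=\infty$, the pair $(\alpha,p)$ is a Nash equilibrium if $\alpha$ minimizes $J$ for the given $p$, and $p_t=\E[e_{X_t}|\zeta^0]$ for all $t$.
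\end{definition}

\subsection{Principal's Optimal Contracting Problem}
The principal minimizes
\begin{equation}\label{eq:J}
\cJ:=\E\Big[\int_0^T\big(c_0(t,p_t)+\avg_kr^k_t\big)dt+C_0(p_T)+\avg_k\xi^k\Big]
\end{equation}
over all contracts and all their Nash equilibria such that $J^k\le\kappa$ for every $k$. We denote the infimum by $V_N$ in the model without lotteries, and by $\bar V_N$ when she also chooses a lottery scheme. Clearly $\bar V_N\le V_N\le C$. The value studied in \cite{CW} is $V:=V_\infty$, and we set $\bar V:=\bar V_\infty$.

\section{\textbf{A McKean-Vlasov Control Problem with Lotteries}}\label{sec:mkv}

\subsection{Continuation Utilities}
An \emph{incentive} in state $i$ is a triple $\beta=(z,\fa,r)$, where $z\in\R^m$, $z_i=0$, $r\in R$, and $\fa$ is an $L$-Lipschitz map such that $\fa(t,p)$ maximizes $H_i(t,z,\cdot,p)$ for all $(t,p)$. We equip the set $B_i$ of incentives with the uniform topology. Its subsets $\{|z|\le\bar z\}$ are compact. We write $q^\beta_{ij}(t,p)=q_{ij}(t,\fa(t,p),p)$ and define $c_i^\beta$ in the same way. These functions are equicontinuous, and Lipschitz in $p$ uniformly in $\beta$.

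A \emph{control} consists, for each agent $k$, of:
\begin{itemize}
\item a predictable incentive $\beta^k_t=(Z^k_t,\fa^k_t,r^k_t)\in B_{X^k_{t-}}$;
\item predictable \emph{side payments} $Y^{k,l,j}_t$ for $l\ne k$, which are absent if $N=\infty$;
\item at each date $s$, an $\cF_s$-measurable \emph{bet} $\Lambda^k_s$ with $\E[\Lambda^k_s|\cF_{s-}]=0$.
\end{itemize}
We require $Z$, $Y$ and $\Lambda$ to be square integrable under $\PP$. The agents play $\alpha^k_t=\fa^k_t(t,p_{t-})$. Let $\tilde\nu^{k,j}$ count the jumps of $X^k$ into $j$, compensated under $\Q$. We define
\begin{equation}\label{eq:W}
\begin{aligned}
W^k_t&:=-\kappa+\int_0^t\big(c^k_s-u(r^k_s)\big)ds+M^k_t,\\
M^k_t&:=\sum_j\int_0^tZ^{k,j}_sd\tilde\nu^{k,j}_s+\sum_{l\ne k}\sum_j\int_0^tY^{k,l,j}_sd\tilde\nu^{l,j}_s+\sum_{s\le t}\Lambda^k_s.
\end{aligned}
\end{equation}
The process $M^k$ is a $\Q$-martingale. The cost of the control is \eqref{eq:J} with $\xi^k=G(W^k_T)$.

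When $N=\infty$, the flow is defined by the McKean-Vlasov equation $p_t=\E[e_{X_t}|\zeta^0]$. It has a unique solution. Indeed, given $\zeta^0$ and two candidates $p$ and $p'$, the two state processes can be coupled so that they separate at rate at most $C|p_t-p'_t|$. Their marginals then differ by at most $C\int_0^t|p_s-p'_s|ds$, and Picard iteration applies. The solution is $C$-Lipschitz in time, and on $[0,t]$ it depends only on the incentives up to time $t$. Without lotteries we recover the control problem of \cite{CW}, whose state variable is $-W$. The new control is the martingale formed by the bets.

\begin{proposition}\label{p:red}
For $N\le\infty$, with or without lotteries, the principal's value is the infimum of the costs of the controls.
\end{proposition}

\begin{proof}
We follow \cite{CW,CPT,EP}. Suppose that $U(\xi^k)=W^k_T$, where $W^k$ has the form \eqref{eq:W} for some strategies $\alpha$, with a constant $\kappa_k$ in place of $\kappa$. If agent $k$ deviates to $\alpha'$, the rates of the other agents remain the same functions of the history. Under the new measure, his cost is therefore
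\begin{equation}\label{eq:dev}
\kappa_k+\E'\int_0^T\big[H_{X^k_t}(t,Z^k_t,\alpha^k_t,p_t)-H_{X^k_t}(t,Z^k_t,\alpha'_t,p_t)\big]dt.
\end{equation}
Hence every control yields a contract and an equilibrium with $J^k=\kappa$.

Conversely, take a contract and an equilibrium with $J^k\le\kappa$. Under $\PP$, equation \eqref{eq:W} with terminal value $U(\xi^k)$ is a linear backward equation with bounded coefficients. Backward equations driven by a finite Markov chain, with Lipschitz driver and square integrable terminal value, have square integrable solutions \cite{CE}. We apply this between consecutive dates and set $\Lambda^k_s=W^k_s-\E[W^k_s|\cF_{s-}]$. This gives \eqref{eq:W} with $\kappa_k=J^k$. Taking for $\alpha'$ a measurable maximizer in \eqref{eq:dev}, we see that $\alpha^k_t$ maximizes the Hamiltonian almost everywhere. The maps $\fa$ provided by Assumption \ref{h:sel} form a compact-valued correspondence with closed graph, so one of them can be selected measurably. Finally, replacing $\kappa_k$ by $\kappa$ does not increase the principal's cost.
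\end{proof}

\subsection{Simple Controls}
A control is \emph{simple} if it uses only finitely many binary digits of the draws, and if there is a uniform grid containing the dates with the following two properties. The bets at time $s$ are functions of the digits drawn and the states observed at the grid points up to $s$. On each grid interval $(s,s']$, the incentives and side payments are functions of the same variables and of the current states.

\begin{lemma}\label{l:simple}
Every control is approximated by simple controls in such a way that $\cJ$ and $\E\sup_t|W^k_t|$ converge.
\end{lemma}

\begin{proof}
As the grid is refined and more digits are kept, the step processes above generate the predictable $\sigma$-field up to null sets. After setting $Z=0$ where $Z$ is large, we can thus approximate $Z$ and $Y$ in $L^2(dt\otimes\PP)$ and $(\fa,r)$ in measure. We replace the bets by their conditional expectations under $\PP$ given the retained variables. They remain centered and converge in $L^2(\PP)$. When $N=\infty$, the flows converge by the coupling above and Gronwall's lemma. The densities converge in probability, hence in $L^2(\PP)$, and the processes $W^k$ converge uniformly in $L^2(\PP)$. Since $G$ is Lipschitz, the claim follows.
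\end{proof}

\subsection{The Limit of the Principal's Problem}
We can now state our main result.

\begin{theorem}\label{t:main}
Under Assumptions \ref{h:data} and \ref{h:sel}, there is a constant $C$ such that for all $N\ge1$,
\[
\bar V-\frac C{\sqrt N}\le\bar V_N\le V_N\le\bar V+\frac C{\sqrt N}.
\]
\end{theorem}

The proof passes through discrete objects which we call plans. We show that every plan can be carried out by any population with lotteries (Section \ref{sec:sim}), that every good control gives rise to a good plan (Section \ref{sec:ext}), and that a finite population can do without lotteries (Section \ref{sec:remove}).

\section{\textbf{From Plans to Contracts}}\label{sec:sim}

\subsection{Plans}
Fix a bound $\bar z\ge1$ and a small step $h=T/\bar n$. Let $t_n=nh$. We use the weights $h_n=h$ for $n<\bar n$ and $h_{\bar n}=1$. An \emph{environment} is a finitely valued process $S=(S_0,\dots,S_{\bar n})$, with natural filtration $(\cG_n)$, together with an adapted $\cS$-valued process $(\mu_n)$. For $\beta=(z,\fa,r)\in B_i$, let $P^\beta_n$ be the probability on $E$ with $P^\beta_n(j)=hq^\beta_{ij}(t_n,\mu_n)$ for $j\ne i$, and let
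\[
d^\beta_n(j):=z_j-\sum_{j'}P^\beta_n(j')z_{j'}+h\big(c^\beta_i(t_n,\mu_n)-u(r)\big).
\]

A \emph{plan} is a finite probability tree describing one fictitious agent. His initial state $x_0$ has law $p^\circ$, and $\tilde w_0=-\kappa$. Step $n$ has two stages.
\begin{enumerate}
\item The signal $S_n$ is drawn, independently of the agent's past given $\cG_{n-1}$. A finite lottery, which may depend on everything seen so far, then selects $w_n\in\R$. The mean of $w_n$ given the information available before $S_n$ is drawn must be $\tilde w_n$. For $n=0$ this means $\E w_0=-\kappa$.
\item If $n<\bar n$, an incentive $\beta_n=(z_n,\fa_n,r_n)\in B_{x_n}$ with $|z_n|\le\bar z$ is chosen. The state $x_{n+1}$ is drawn from $P^{\beta_n}_n$, and $\tilde w_{n+1}=w_n+d^{\beta_n}_n(x_{n+1})$.
\end{enumerate}
We do not require $\pi_n:=\E[e_{x_n}|\cG_n]$ to equal $\mu_n$. The \emph{cost} and the \emph{defect} of the plan are
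\[
\cI:=\E\Big[\sum_{n<\bar n}h\big(c_0(t_n,\mu_n)+r_n\big)+C_0(\mu_{\bar n})+G(w_{\bar n})\Big],\qquad
\cD:=\E\sum_{n\le\bar n}h_n|\pi_n-\mu_n|.
\]
We also set $w^\sharp=\max_n\max(|w_n|,|\tilde w_n|)$.

\subsection{Carrying Out a Plan}
It is essential that the constant $K$ below does not depend on $\bar z$. We achieve this by switching the incentives off at random, so that rewarded jumps are never more frequent than planned. The missing rewards are then supplied by lotteries.

\begin{proposition}\label{p:sim}
There is a constant $K$, depending only on the data, such that for every $N\le\infty$ and every plan there is a control with lotteries satisfying
\[
\cJ\le\cI+K\cD+\frac C{\sqrt N}+o(1),\qquad\avg_k\E\sup_t|W^k_t|\le\E w^\sharp+C+o(1).
\]
Here $o(1)\to0$ as $h\to0$ for fixed $N$ and $\bar z$, uniformly over environments and plans.
\end{proposition}

\begin{proof}
\emph{Construction.} The dates are the $t_n$. One uniform draw provides as many independent ones as we need. We use them to generate $S$, from the common draws if $N=\infty$, and to attach to each agent a \emph{twin} $(x^k_n,w^k_n,\beta^k_n)$ who follows the plan from $x^k_0=X^k_0$. At date $t_n$, the twins' lotteries are drawn independently, and agent $k$ receives the bet $w^k_n-\tilde w^k_n$. Let $\cH_n$ be the information available at this point. We drop the index $k$ and put
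\[
\delta_n:=|p_{t_n}-\mu_n|,\qquad\sigma_n:=K_1\delta_n+\epsilon_h,
\]
where the constant $K_1$ and the numbers $\epsilon_h\to0$ are chosen below.

We call the agent \emph{matched} if $X_{t_n}=x_n$. A matched agent is switched on with probability $(1-\sigma_n)^+$. He then receives the incentive $\beta_n$ until his first jump or until $t_{n+1}$. In all other circumstances an agent receives an incentive with $z=0$ and payment rate $r_n$. There are no side payments.

Let $F_j$ be the event that the agent is on and that his first jump in the period leads to $j$. We have $\E[|p_t-p_{t_n}|\,|\cF_{t_n}]\le Ch$ during the period, and the rates are at least $\underline q$. Hence $K_1$ and $\epsilon_h$ can be chosen so that, for a matched agent and $j\ne x_n$,
\[
\Q[F_j|\cH_n]=(1-\sigma_n)^+(1+\vartheta_j)P^{\beta_n}_n(j)\quad\text{with }|\vartheta_j|\le\sigma_n.
\]
Consequently
\begin{equation}\label{eq:dil}
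(1-2\sigma_n)P^{\beta_n}_n(j)\le\Q[F_j|\cH_n]\le P^{\beta_n}_n(j).
\end{equation}
The upper bound is trivially true for unmatched agents.

On $F_j$ we set $x_{n+1}=j$. If no $F_j$ occurs, an extra draw at date $t_{n+1}$ moves the twin to $j\ne x_n$ with probability
\[
\frac{P^{\beta_n}_n(j)-\Q[F_j|\cH_n]}{1-\sum_{j'}\Q[F_{j'}|\cH_n]},
\]
and the agent receives as a bet the component $x_{n+1}$ of $z_n$, minus its mean under this draw. In this way $x_{n+1}$ has exactly the law $P^{\beta_n}_n$ given $\cH_n$. When $N=\infty$, the construction and the flow are determined one period at a time.

\vspace{1mm}
\emph{The flow.} Jointly with $S$, each twin has the law prescribed by the plan. If $N=\infty$, this gives $\E[e_{x_n}|\zeta^0]=\pi_n$. If $N<\infty$, two given twins move in the same period with conditional probability $O(h^2)$. Their joint transition is thus within $O(h^2)$ of the product of its marginals. Given $S$, they are therefore within $O(h)$ of being independent in total variation, and
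\[
\E|\avg_ke_{x^k_n}-\pi_n|\le C/\sqrt N+o(1).
\]

Let $b_n=\avg_k\Q[X^k_{t_n}\ne x^k_n]$. A matched agent becomes unmatched only if he jumps while off, if he jumps twice, or if the extra draw moves his twin. By \eqref{eq:dil},
\[
b_{n+1}\le b_n+Ch\,\E\delta_n+o(h),\qquad\E\delta_n\le2b_n+\E|\pi_n-\mu_n|+C/\sqrt N+o(1).
\]
Since $b_0=0$, Gronwall's lemma gives
\begin{equation}\label{eq:gr}
\max_nb_n+\sum_nh_n\E\delta_n\le C\cD+C/\sqrt N+o(1).
\end{equation}

\emph{The payments.} Every reward received by the twin is received by the agent, either at a jump or as a bet. The increment of $W_{t_n}-w_n$ over period $n$ is therefore
\[
\int_{t_n}^{t_{n+1}}\big(c^k_t-c^{\beta_n}_{x_n}(t_n,\mu_n)\big)dt+\varepsilon_n,
\]
where $\varepsilon_n$ collects the compensators, so that $|\varepsilon_n|\le C\bar zh$. Being a difference of two centered variables, $\varepsilon_n$ is centered given $\cH_n$. Hence $\E\max_n|\sum_{n'<n}\varepsilon_{n'}|\le C\bar z\sqrt h$. The integral is bounded by $Ch$, and its average expected absolute value is at most $Ch(b_n+\E\delta_n)+o(h)$.

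Since $G$, $c_0$ and $C_0$ are Lipschitz, \eqref{eq:gr} yields the first claim. For the second, note that during period $n$ the increment $W_t-W_{t_n}$ stays within $C\bar zh$ of $0$ or of $\tilde w_{n+1}-w_n$.
\end{proof}

\section{\textbf{From Contracts to Plans}}\label{sec:ext}

From now on $K$ is the constant of Proposition \ref{p:sim}.

\subsection{A Problem with One Agent}
Fix an environment. A \emph{price} is a $(\cG_n)$-adapted process $\eta$ with values in $[-K,K]^m$. Given a price, we minimize over plans
\[
\cL:=\E\Big[\sum_{n<\bar n}hr_n+\sum_{n\le\bar n}h_n\eta_n(x_n)+G(w_{\bar n})\Big].
\]
Set $v_{\bar n}(i,w)=G(w)+\eta_{\bar n}(i)$ and, going backward,
\begin{equation}\label{eq:rec}
\begin{aligned}
\phi_n(i,w)&:=\inf\big\{\E[v_{n+1}(i,w')|\cG_n]:\ \E[w'|\cG_n]=w\big\},\\
v_n(i,\cdot)&:=\operatorname{conv}\inf_{\beta\in B_i,\,|z|\le\bar z}\Big\{h\big(r+\eta_n(i)\big)+\sum_jP^\beta_n(j)\,\phi_n\big(j,\cdot+d^\beta_n(j)\big)\Big\}.
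\end{aligned}
\end{equation}
Here $w'$ is $\cG_{n+1}$-measurable, and $\operatorname{conv}$ is the convex envelope in $w$. These functions are convex, and $\phi_n^*=\E[v_{n+1}^*|\cG_n]$.

The mean of $d^\beta_n$ under $P^\beta_n$ is at most $Ch$ in absolute value, whatever $z$ is. Using Jensen's inequality for the lower bound and $z=0$ for the upper bound, we get $|v_n-G|+|\phi_n-G|\le C$ by induction. In particular, replacing $\phi_n(j,\cdot)$ by $\phi_n(i,\cdot)$ in \eqref{eq:rec} changes the result by at most $Ch$, and the same two arguments give $|v_n-\phi_n|\le Ch$. The transforms therefore have domain $\Theta$, and
\begin{equation}\label{eq:bd}
|v_n-G|+|v_n^*-G^*|\le C,\qquad|v_n-\phi_n|+|v_n^*-\phi_n^*|\le Ch.
\end{equation}

A convex envelope on $\R$ is an infimum over two-point lotteries. Dynamic programming on the finite tree thus gives $\inf\cL=\inf\{\E v_0(x_0,w_0):\E w_0=-\kappa\}$. By convex duality,
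\begin{equation}\label{eq:Phi}
\inf\cL=\Phi(\eta):=\sup_{\theta\in\Theta}\Big\{-\theta\kappa-\E\sum_ip_i^\circ v_0^*(i,\theta)\Big\}.
\end{equation}

The next lemma says that large gambles are never needed. We prove it by comparison with the classical contract that ``sells the firm'' to the agent.

\begin{lemma}\label{l:H1}
There are constants $\bar z_0$ and $C_\sharp$, depending only on the data, such that if $\bar z\ge\bar z_0$, the infimum of $\cL$ can be restricted to plans with $\E w^\sharp\le C_\sharp$.
\end{lemma}

\begin{proof}
Consider a node of the tree at which the current value, $\tilde w_n$ or $w_n$, equals $w$. Until the last paragraph, expectations are conditional on this node. Pick $\theta\in\partial G(w)$ and set $b(y)=G(y)-G(w)-\theta(y-w)\ge0$. The remaining cost of any continuation is $G(w)+\cL_\theta+\E b(w_{\bar n})$. Here $\cL_\theta$ is its cost in the Markov decision problem with value function $y_{\bar n}=\eta_{\bar n}$ and
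\[
y_n(i)=\bar y_n(i)+h\min_{a,r}\Big\{\eta_n(i)+r+\theta\big(c_i-u(r)\big)+\sum_{j\ne i}q_{ij}\big(\bar y_n(j)-\bar y_n(i)\big)\Big\},
\]
where $\bar y_n=\E[y_{n+1}|\cG_n]$ and the data are evaluated at $(t_n,a,\mu_n)$. Clearly $|y_n|\le C$.

We construct a continuation which minimizes $\cL_\theta$. In state $i$, take $z_j=(\bar y_n(i)-\bar y_n(j))/\theta$. These vectors are bounded by a constant $\bar z_0$. A minimizing action above maximizes the Hamiltonian for this $z$, so a minimizing pair $(a,r)$ defines an incentive. Take
\[
w_{n+1}-\tilde w_{n+1}=\big(\bar y_n(x_{n+1})-y_{n+1}(x_{n+1})\big)/\theta,
\]
with $\bar y_{-1}:=\E y_0(x_0)$ if the node is the root. A direct computation shows that $\theta w_n+y_n(x_n)$ has increments $-h(\eta_n(x_n)+r_n)$. All the values along this continuation thus lie in $[w-C_1,w+C_1]$ for some constant $C_1$. In particular $\E b(w_{\bar n})\le b_++b_-$, where $b_\pm=b(w\pm C_1)$.

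On the other hand, the convexity of $b$ gives for all $y$
\[
b(y)\ge\frac{b_+}{C_1}\big((y-w)^+-C_1\big)+\frac{b_-}{C_1}\big((y-w)^--C_1\big).
\]
Every continuation satisfies $|\E w_{\bar n}-w|\le C$. Hence there is a constant $C_2\ge2C_1$ such that $\E|w_{\bar n}-w|>C_2$ implies $\E(w_{\bar n}-w)^\pm\ge2C_1$ for both signs, and then $\E b(w_{\bar n})\ge b_++b_-$. Such a continuation can be replaced by the one constructed above at no extra cost. We do so from the leaves to the root, and obtain a plan with $\E|w_{\bar n}-w|\le C_2$ at every node.

The sequence $\tilde w_0,w_0,\tilde w_1,\dots$ stays within a constant of a martingale $\mathsf M$ started at $0$. At every node, the conditional mean of $|\mathsf M_{\rm end}-\mathsf M|$ is at most a constant $C_3$. Let $\tau_0$ be the root, and let $\tau_{l+1}$ be the first time after $\tau_l$ at which $|\mathsf M-\mathsf M_{\tau_l}|>2C_3$. By Doob's inequality, $\tau_l$ is finite with probability at most $2^{-l}$. Therefore $\E\max|\mathsf M|\le2C_3+C_3\sum_{l\ge0}2^{-l}$.
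\end{proof}

Plans can be mixed by means of the first lottery. The pairs $(\cI,\pi)$ attained by plans with $\E w^\sharp\le C_\sharp$ therefore form a convex subset of a finite-dimensional space. Moreover $K\cD=\max_\eta\E\sum h_n\eta_n\cdot(\pi_n-\mu_n)$, and the set of prices is convex and compact. For $\bar z\ge\bar z_0$, the minimax theorem and Lemma \ref{l:H1} give
\begin{equation}\label{eq:mm}
\inf\big\{\cI+K\cD:\ \E w^\sharp\le C_\sharp\big\}=\Gamma,
\end{equation}
where
\[
\Gamma:=\E\Big[\sum_{n<\bar n}hc_0(t_n,\mu_n)+C_0(\mu_{\bar n})\Big]+\max_\eta\Big\{\Phi(\eta)-\E\sum_{n\le\bar n}h_n\eta_n\cdot\mu_n\Big\}.
\]

\subsection{Fluctuations of the Value Functions}
We shall take the whole $N$-agent system as the environment. The jump of one agent then moves the value functions, and we have to show that this effect is small. Let
\[
\Delta_n(i,\theta):=v_{n+1}^*(i,\theta)-\phi_n^*(i,\theta).
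\]
These variables are bounded by $C$ and centered given $\cG_n$.

\begin{lemma}\label{l:piv}
There are random variables $D_n\ge0$ with $\E\sum_nD_n^2\le C$ such that
\[
|\Delta_n(i,\theta)|\le(1+|w|)^{1/3}D_n\quad\text{whenever }\theta\in\partial\phi_n(i,w).
\]
If $G$ is affine, the factor $(1+|w|)^{1/3}$ can be omitted.
\end{lemma}

\begin{proof}
We fix $i$ and drop it. We use the following fact: if an adapted sequence satisfies $|\Upsilon_n|\le C$ and $\E[\Upsilon_{n+1}|\cG_n]\ge\Upsilon_n-Ch$, then $\E\sum(\Upsilon_{n+1}-\Upsilon_n)^2\le C$. To see this, add a constant to make $\Upsilon\ge0$ and sum the identity
\[
(\Upsilon_{n+1}-\Upsilon_n)^2=\Upsilon_{n+1}^2-\Upsilon_n^2-2\Upsilon_n(\Upsilon_{n+1}-\Upsilon_n).
\]
By \eqref{eq:bd}, the fact applies to $v_n^*(\theta)-G^*(\theta)$. It also applies to $v_n(0)$, because $\E[v_{n+1}(0)|\cG_n]\ge\phi_n(0)$. Thus
\begin{equation}\label{eq:qv}
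\E\sum_n\Delta_n(\theta)^2\le C\quad(\theta\in\Theta),\qquad\E\sum_n\big(v_{n+1}(0)-\phi_n(0)\big)^2\le C.
\end{equation}
If $G$ is affine, then $\Theta$ is a point and we are done.

Otherwise, let $\theta_n(w)$ be the right derivative of $\phi_n$ at $w$, and consider the gap in Fenchel's inequality:
\[
\chi_n(w):=v_{n+1}(w)+v_{n+1}^*(\theta_n(w))-w\theta_n(w)=v_{n+1}(w)-\phi_n(w)+\Delta_n(\theta_n(w)).
\]
We have $0\le\chi_n\le C$. The last term is centered and the others telescope up to $O(h)$, so $\E\sum_n\chi_n(w)\le C$ for each $w$. Together with \eqref{eq:qv}, this gives
\begin{equation}\label{eq:anchor}
\E\sum_n\Delta_n(\theta_n(0))^2\le C.
\end{equation}

Fix $\rho\ge1$. Let $I_n=\partial\phi_n([-\rho,\rho])$, which is a compact interval, and let $\cE_n=\int_{-2\rho}^{2\rho}\chi_n(w)dw$. Then $\cE_n\le C\rho$ and $\E\sum_n\cE_n\le C\rho$. Write $f=v_{n+1}^*$ and $g=\phi_n^*$. Since $f'$ is nondecreasing,
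\[
\chi_n(w)=\int_{\theta_n(w)}^{\theta_+}(w-f'(\theta))^+d\theta+\int_{\theta_-}^{\theta_n(w)}(f'(\theta)-w)^+d\theta.
\]
For almost every $\theta\in I_n$ we have $|g'(\theta)|\le\rho$. If $w<g'(\theta)$ then $\theta\ge\theta_n(w)$, and if $w>g'(\theta)$ then $\theta\le\theta_n(w)$. We exchange the integrals in $\cE_n$, and keep only those $w$ which lie between $f'(\theta)$ and $g'(\theta)$ and within $\rho$ of $g'(\theta)$. This gives
\[
\int_{I_n}|\Delta_n'|\min(|\Delta_n'|,\rho)\,d\theta\le2\cE_n.
\]
For an interval $I\subset I_n$ of length at most $\rho^{-1/2}$, we split according to whether $|\Delta_n'|\le\rho$ and obtain
\[
\Big(\int_I|\Delta_n'|\Big)^2\le\Big((2\rho^{-1/2}\cE_n)^{1/2}+2\cE_n/\rho\Big)^2\le C\rho^{-1/2}\cE_n.
\]
Either $I_n$ is itself such an interval, and it contains $\theta_n(0)$, or each of its points lies in a subinterval of length $\rho^{-1/2}$. In both cases
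\[
\sup_{I_n}\Delta_n^2\le2\Delta_n(\theta_n(0))^2+2\rho^{1/2}\int_\Theta\Delta_n^2\,d\theta+C\rho^{-1/2}\cE_n.
\]
By \eqref{eq:qv} and \eqref{eq:anchor}, $\E\sum_n\sup_{I_n}\Delta_n^2\le C\rho^{1/2}$. We take for $D_n^2$ a constant multiple of the sum of $\rho^{-2/3}\sup_{I_n}\Delta_n^2$ over the states $i$ and over $\rho=1,2,4,\dots$.
\end{proof}

\subsection{The Population as an Environment}

\begin{proposition}\label{p:ext}
Let $N\le\infty$, and take a simple control with lotteries whose cost satisfies $\cJ\le\bar V_N+1$. There is $\bar z\ge\bar z_0$ such that, for every small $h$ dividing the mesh of its grid, some environment satisfies
\[
\Gamma\le\cJ+\frac C{\sqrt N}+o(1),
\]
where $o(1)\to0$ as $h\to0$.
\end{proposition}

\begin{proof}
Let $\bar z\ge\bar z_0$ bound all the $Z^k$. If $N<\infty$, let $S_n$ consist of all the states at $t_n$ and of the digits drawn at $t_n$ which the control uses. If $N=\infty$, let it consist of the digits used from the common draw only. Put $\mu_n=p_{t_n}$. Because the control is simple, the law of $S_{n+1}$ given $\cF_{t_n}$ is $\cG_n$-measurable. Fix a price $\eta$. The error terms $O(\cdot)$ and $o(\cdot)$ below may depend on $N$ and on the control, but not on $\eta$.

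\vspace{1mm}
\emph{One period.} Fix $k$ and $n$, and write $\E_n$ for the expectation given $\cF_{t_n}$. Let $(i,w)=(X^k_{t_n},W^k_{t_n})$ and $(X',W')=(X^k_{t_{n+1}},W^k_{t_{n+1}})$. Let $\beta=(z,\fa,r)$ be the incentive in force just after $t_n$, and write $d=d^\beta_n$. For each $j$ pick $\theta_j\in\partial\phi_n(j,w+d(j))$. With $\varepsilon:=W'-w-d(X')$, Fenchel's inequality gives
\[
v_{n+1}(X',W')\ge\phi_n\big(X',w+d(X')\big)+\theta_{X'}\varepsilon-\Delta_n(X',\theta_{X'}).
\]

The conditional law of $X'$ is $P^\beta_n+o(h)$. By \eqref{eq:rec} and \eqref{eq:bd}, the first term on the right has conditional mean at least $v_n(i,w)-h(r+\eta_n(i))-o(h)$.

The second term has conditional mean $o(h)$. Indeed, $\E_n\varepsilon=o(h)$ because $M^k$ is a martingale. For $j\ne i$ we also have $\E_n[\varepsilon\one_{X'=j}]=O(h^2)$, for three reasons. A bet at $t_{n+1}$ is centered given $X'$. The rest of $\varepsilon$ is $O(h)$ when the jump of agent $k$ is the only jump in the period. Several jumps contribute $O(h^2)$.

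For the third term, put $\Xi^k_n=\Delta_n(X',\theta_{X'})-\Delta_n(i,\theta_i)$. Since $\E_n\Delta_n(i,\theta_i)=0$, we obtain
\begin{equation}\label{eq:step}
\E_nv_{n+1}(X',W')\ge v_n(i,w)-h\big(r+\eta_n(i)\big)-\E_n\Xi^k_n-o(h).
\end{equation}

\emph{The influence of one agent.} We claim that
\begin{equation}\label{eq:inf}
\avg_k\sum_n\E\,\Xi^k_n\le C/\sqrt N+o(1).
\end{equation}
If $N=\infty$, then $X'$ and $S_{n+1}$ are independent given $\cF_{t_n}$, and the left side is zero.

Let $N<\infty$. The variable $\Xi^k_n$ is bounded, and it vanishes unless agent $k$ jumps in period $n$. Periods with several jumps contribute $O(h)$ in total. Let $\nu^k$ be the number of jumps of agent $k$, and let $\bar W^k=2+\sup_t|W^k_t|$. If his jump is the only one in period $n$ and $h$ is small, Lemma \ref{l:piv} gives $|\Xi^k_n|\le2(\bar W^k)^{1/3}D_n$. This happens for at most one agent in each period. By the Cauchy-Schwarz inequality, these periods contribute at most
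\[
\frac2N\Big(\E\sum_nD_n^2\Big)^{1/2}\Big(\sum_k\E\big[\nu^k(\bar W^k)^{2/3}\big]\Big)^{1/2}.
\]
If $G$ is affine, the factor $(\bar W^k)^{2/3}$ is absent and \eqref{eq:inf} follows. Otherwise, take $\theta\in(\theta_-,\theta_+)$. Then $G(w)\ge\theta w+|w|/C-C$. Since $|\E W^k_T|\le C$ and $\cJ\le C$, we get $\avg_k\E|M^k_T|\le C$. The variable $\nu^k$ is stochastically dominated by a Poisson variable of mean $C$. H\"older's inequality and Doob's weak $L^1$ inequality give
\[
\E\big[\nu^k(\bar W^k)^{2/3}\big]\le\|\nu^k\|_5\,\big(\E(\bar W^k)^{5/6}\big)^{4/5}\le C\big(1+\E|M^k_T|\big).
\]
This proves \eqref{eq:inf}.

\vspace{1mm}
\emph{Conclusion.} For every $\theta\in\Theta$, Fenchel's inequality gives
\[
\avg_k\E v_0(X^k_0,W^k_0)\ge-\theta\kappa-\E\sum_i\mu_0(i)v_0^*(i,\theta).
\]
We have $\E|\mu_0-p^\circ|\le C/\sqrt N$ and $|v_0^*-G^*|\le C$. By \eqref{eq:Phi}, the left side is thus at least $\Phi(\eta)-C/\sqrt N$. We sum \eqref{eq:step} over $n$, average over $k$, and use $\avg_k\E\eta_n(X^k_{t_n})=\E[\eta_n\cdot\mu_n]$. The result is
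\[
\Phi(\eta)-\E\sum_nh_n\eta_n\cdot\mu_n\le\avg_k\E\Big[\int_0^Tr^k_tdt+G(W^k_T)\Big]+\frac C{\sqrt N}+o(1).
\]
It remains to maximize over $\eta$ and to add the terms in $c_0$ and $C_0$.
\end{proof}

\begin{remark}
With $N=\infty$, Propositions \ref{p:sim} and \ref{p:ext} and identity \eqref{eq:mm} give
\[
\bar V=\inf_{\bar z\ge\bar z_0}\ \liminf_{h\to0}\ \inf_{(S,\mu)}\Gamma.
\]
For every utility in our class, the moral hazard part of the limit problem is thus solved by the recursion \eqref{eq:rec} in one real variable. The field enters only through the environment and a bounded price.
\end{remark}

\section{\textbf{Removing the Lotteries}}\label{sec:remove}

In this section $N<\infty$.

\subsection{Marked Controls}
The fine digits of a jump time behave like a random mark attached to the jump. To use this, let $F$ be a finite set. A \emph{marked history} is a path of the $N$ states in which each jump carries a mark in $F$. A \emph{marked control} consists of centered initial bets depending on the initial states, and of the following bounded predictable functions of the marked history: a probability $\Pi_t$ on $F$ and, for each $f\in F$, incentives $\beta^k_t(f)$ and side payments $Y^{k,l,j}_t(f)$.

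Agent $l$ jumps from $i$ to $j$ with mark $f$ at rate $\Pi_t(f)q_{ij}^{\beta^l_t(f)}(t,p_{t-})$. At such a jump, $M^l$ increases by $Z^{l,j}_t(f)$, and $M^k$ increases by $Y^{k,l,j}_t(f)$ for $k\ne l$. These jumps are compensated. In \eqref{eq:J} and \eqref{eq:W}, the terms $c^k$, $u(r^k)$ and $r^k$ are replaced by their averages under $\Pi_t$.

\begin{lemma}\label{l:mark}
The cost of any marked control is at least $V_N$.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be a marked history up to its last jump. Until the next jump, $\Pi_t=\Pi_t(\mathfrak h)$ is a deterministic function of $t$. We extend it to earlier times by a fixed probability. Cut $[0,T]$ into intervals of length $\epsilon$. On each of them, let $f^\epsilon_t(\mathfrak h)$ run through $F$ in a fixed order, spending the time $\int\Pi_s(\mathfrak h)(f)ds$ at $f$. As $\epsilon\to0$, the indicator of $\{f^\epsilon_t(\mathfrak h)=f\}$ converges to $\Pi_t(\mathfrak h)(f)$ in the weak-$*$ topology of $L^\infty(dt)$.

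Now apply $\beta_t(f^\epsilon_t)$ and $Y_t(f^\epsilon_t)$, and give the mark $f^\epsilon_t$ to a jump at time $t$. The marks are then functions of the path, so this is a control without lotteries. Its cost is a sum, over the initial states, the number $n$ of jumps, their types and their marks $f_1,\dots,f_n$, of integrals
\[
\int_{t_1<\dots<t_n}\Psi^\epsilon\prod_{l=1}^n\one\{f^\epsilon_{t_l}(\mathfrak h_{l-1})=f_l\}\,dt_1\cdots dt_n.
\]
Here $\mathfrak h_l$ is the history up to the $l$-th jump, and $\Psi^\epsilon$ is the density of the path times its cost.

Once the marks are fixed, $\Psi^\epsilon$ depends on $\epsilon$ only through time integrals. It therefore converges pointwise to the same expression with the integrands averaged under $\Pi$. It is bounded by $b^{n+1}$ for some $b$ independent of $\epsilon$ and $n$. The product of indicators converges weakly-$*$ to $\prod_l\Pi_{t_l}(\mathfrak h_{l-1})(f_l)$, as one sees by integrating in $t_n$ first, then in $t_{n-1}$, and so on. The domain has volume $T^n/n!$. By dominated convergence, the cost converges to that of the marked control.
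\end{proof}

\subsection{Postponing the Draws}

\begin{proposition}\label{p:rem}
For any control with lotteries,
\[
V_N\le\cJ+\frac C{\sqrt N}\Big(1+\avg_k\E\sup_t|W^k_t|\Big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:simple} we may assume that the control is simple. Let $\omega_t$ be the list of the digits drawn strictly before $t$ which it uses. This list takes values in a finite set $F$. We give each jump, at time $\tau$, the mark $\omega_\tau$, and we let $(\cF'_t)$ be the filtration of the marked history. In other words, each draw is disclosed only at the next jump of some agent.

Let $\Pi_t$ be the law of $\omega_t$ given $\cF'_{t-}$, and let $\beta^k_t(f)$ be the incentive prescribed on the observed path when $\omega_t=f$. By conditioning, the $(\cF'_t)$-intensities of the marked jumps are those of a marked control with these $\Pi$ and $\beta$.

Fix an agent and drop his index. Write $W=-\kappa+B+M$, where $B$ is the time integral in \eqref{eq:W}, and set
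\[
M'_t:=\E[M_T|\cF'_t]=\E[M_t|\cF'_t],\qquad B'_t:=\int_0^t\E[\dot B_s|\cF'_s]ds.
\]
At each jump time $\tau$ we have $M'_\tau=M_\tau$. It follows that $M-M'$ and the jumps of $M'$ are bounded. In the filtration of a marked point process, every martingale is its initial value plus the compensated sum of its jumps, and the jumps are given by a predictable function of the mark \cite[Chapter VIII]{Br}.

We complete the marked control by taking $M'_0$ as the initial bet, and the jumps of $M'$ caused by the other agents as side payments. Call $M''$ its martingale. It differs from $M'$ only by the compensated sum of $M_{\tau-}-M'_{\tau-}$ over the agent's own jumps. Hence
\[
\E|M''_T-M'_T|\le C\int_0^T\E|M_t-M'_t|dt.
\]
The law of the states and the expected running payments are unchanged. By Jensen's inequality, $\E G(-\kappa+B'_T+M'_T)\le\E G(-\kappa+B'_T+M_T)$. The expected terminal payment therefore increases by at most
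\begin{equation}\label{eq:loss}
C\,\E|B_T-B'_T|+C\int_0^T\E|M_t-M'_t|dt.
\end{equation}

We bound both terms using the fact that, given $\cF_s$, the probability that nobody jumps in $(s,t]$ is at most $e^{-N\underline q(t-s)}$.

Let $\psi_t=\dot B_t-\E[\dot B_t|\cF'_t]$. On the event that somebody jumps in $(s,t]$, the variable $\psi_s$ is $\cF'_t$-measurable. Thus $|\E\psi_s\psi_t|\le Ce^{-N\underline q(t-s)}$, and $\E(B_T-B'_T)^2\le C/N$.

For the second term, set $M_s=0$ for $s<0$. Let $l\ge1$ be the least integer such that somebody jumps in $(t-l/N,t]$ or $t-l/N<0$. Then $M_{t-l/N}$ is $\cF'_t$-measurable, so
\[
\E|M_t-M'_t|\le2\,\E|M_t-M_{t-l/N}|\le2\sum_{n\ge0}e^{-\underline qn}\,\E|M_{t-n/N}-M_{t-(n+1)/N}|.
\]
Davis' inequality \cite{Dav} bounds the expected square function of a discrete martingale by a universal constant times its expected maximum. Together with the Cauchy-Schwarz inequality, it gives
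\begin{align*}
\int_0^T\E|M_s-M_{s-1/N}|ds&=\int_0^{1/N}\E\sum_{n\ge0:\,s+n/N\le T}|M_{s+n/N}-M_{s+(n-1)/N}|\,ds\\
&\le\frac{C\sqrt{NT+1}}N\,\E\sup_t|M_t|.
\end{align*}
We insert these bounds in \eqref{eq:loss}, average over the agents and apply Lemma \ref{l:mark}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $N,N'\le\infty$ and $\epsilon>0$. By Proposition \ref{p:red} and Lemma \ref{l:simple}, there is a nearly optimal simple control for $\bar V_{N'}$. We apply Proposition \ref{p:ext}, then \eqref{eq:mm}, then Proposition \ref{p:sim}, with $h$ small. This produces a control with lotteries for the population of size $N$ such that
\[
\cJ\le\bar V_{N'}+\frac C{\sqrt{N'}}+\frac C{\sqrt N}+\epsilon,\qquad\avg_k\E\sup_t|W^k_t|\le C.
\]
Taking $N=\infty$ gives the lower bound. Taking $N'=\infty$ and applying Proposition \ref{p:rem} gives the upper bound.
\end{proof}

\section{\textbf{Solving the Risk-Neutral Model}}\label{sec:rn}

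Suppose that $U$ is affine. After changing the unit of utility and $\kappa$, we may take $U(\xi)=\xi$. Let $\hat r$ minimize $r-u(r)$ on $R$. For a measurable map $a:[0,T]\to A^m$, let $\pi$ solve
\begin{equation}\label{eq:ode}
\dot\pi_i=\sum_{j\ne i}\big[\pi_jq_{ji}(t,a_j,\pi)-\pi_iq_{ij}(t,a_i,\pi)\big],\qquad\pi(0)=p^\circ,
\end{equation}
and set
\[
I(a):=\int_0^T\Big[c_0(t,\pi)+\sum_i\pi_ic_i(t,a_i,\pi)\Big]dt+C_0(\pi(T)).
\]
We use three classical facts about this deterministic problem \cite{Ces}.
\begin{itemize}
\item The infimum of $I$ is the same over piecewise constant, measurable and relaxed controls.
\item It is attained if the sets $\{((q_{ij}(t,a,p))_{j\ne i},\gamma):a\in A,\ \gamma\ge c_i(t,a,p)\}$ are convex, as they are in the linear-quadratic model.
\item When the data are continuously differentiable in $p$, every minimizer satisfies Pontryagin's principle.
\end{itemize}

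\begin{theorem}\label{t:rn}
Let $U(\xi)=\xi$.

\noindent(i) Under Assumptions \ref{h:data} and \ref{h:sel},
\[
V=\bar V=-\kappa+T\big(\hat r-u(\hat r)\big)+\inf_aI(a).
\]

\noindent(ii) Let Assumption \ref{h:data} hold, let the data be continuously differentiable in $p$, and let $\hat a$ minimize $I$, with flow $\pi$. Define $y$ and $\eta$ by $y(T)=\nabla C_0(\pi(T))$ and
\begin{align*}
-\dot y_i&=\Psi_i(t,\pi(t))+\eta_i,\qquad
\eta(t)=\nabla_p\Big[c_0(t,p)+\sum_i\pi_i(t)\Psi_i(t,p)\Big]_{p=\pi(t)},\\
\Psi_i(t,p)&:=c_i(t,\hat a_i(t),p)+\sum_{j\ne i}q_{ij}(t,\hat a_i(t),p)\big(y_j(t)-y_i(t)\big).
\end{align*}
Then the contract with $r_t=\hat r$ and
\[
\xi=p^\circ\cdot y(0)-\kappa-Tu(\hat r)-\int_0^T\eta_{X_t}(t)dt-y_{X_T}(T)
\]
is optimal for $V$ and $\bar V$, with the Markovian equilibrium $\alpha_t=\hat a_{X_{t-}}(t)$, $p=\pi$.
\end{theorem}

\begin{proof}
In any equilibrium with $J\le\kappa$ we have $\E\xi\ge\E\int_0^T(c_t-u(r_t))dt-\kappa$. Given $\zeta^0$, the flow solves \eqref{eq:ode} for the relaxed control equal to the conditional law of $\alpha_t$ given $X_t$. Hence $V\ge\bar V\ge-\kappa+T(\hat r-u(\hat r))+\inf I$. This does not use Assumption \ref{h:sel}.

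For (ii), note that $y$ is the adjoint variable of $\hat a$, and that $\pi_i(t)>0$ for $t>0$. By Pontryagin's principle, $\hat a_i(t)$ minimizes
\[
c_i(t,\cdot,\pi)+\sum_{j\ne i}q_{ij}(t,\cdot,\pi)(y_j-y_i)
\]
for almost every $t$. The equation for $y$ is thus the Bellman equation of an agent who faces the flow $\pi$, the running cost $c_i+\eta_i$ and the terminal cost $y(T)$. It follows that $\hat a$ is a best response, with cost $\kappa$. Its flow is $\pi$, and the principal's cost equals the lower bound.

It remains to prove the upper bound in (i). Take a piecewise constant $a$ with flow $\pi$, a fine partition on whose intervals $a$ is constant, and $\epsilon>0$. Fix a state $i$ and an interval starting at $s$. Consider the points $(q_{i\cdot},c_i)(s,a',\pi(s))$, $a'\in A$, and let $\hat c$ be the convex function whose graph is the lower boundary of their convex hull. Move $q_{i\cdot}(s,a_i(s),\pi(s))$ by at most $\epsilon$ to a point $q'$ in the relative interior of the domain of $\hat c$, in such a way that $\hat c(q')\le c_i(s,a_i(s),\pi(s))+\epsilon$.

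The function $\hat c$ has a subgradient $z$ at $q'$. The point $(q',\hat c(q'))$ is then a finite convex combination of points whose actions maximize $H_i(s,z,\cdot,\pi(s))$. By Assumption \ref{h:sel}, these actions extend to incentives with payment rate $\hat r$. We use them one after the other during the interval, for durations proportional to their weights. This defines a control without lotteries. As the mesh and $\epsilon$ tend to $0$, its flow converges to $\pi$ by Gronwall's lemma. Since $\E M_T=0$, the upper limit of its cost is at most $-\kappa+T(\hat r-u(\hat r))+I(a)$.
\end{proof}

\section{\textbf{Application to Models with Two States}}\label{sec:ex}

In this section $m=2$, $T=1$, $p^\circ=(\frac12,\frac12)$, $R=\{0\}$ and $u(0)=0$. We write $x(p)$ for the first coordinate of $p$ minus $\frac12$, and $w=-\kappa$.

\subsection{Optimality of the Rate}
Let $A$ be a point, $q_{12}=q_{21}=1$, $c_1=c_2=c_0=0$ and $C_0(p)=\pm|x(p)|$. By Jensen's inequality the constant payment $G(w)$ is optimal. The number of agents in state $1$ at time $T$ is binomial with parameters $N$ and $\frac12$. Therefore
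\[
V_N-\bar V=\pm\E|x(p_T)|\sim\pm(2\pi N)^{-1/2}.
\]
Neither bound in Theorem \ref{t:main} can be improved, whatever the utility.

\subsection{The Value of Lotteries}

\begin{proposition}\label{p:gap}
Let $U$ satisfy Assumption \ref{h:data} and not be affine, and let $\kappa\in\R$. There is a linear-quadratic model with two states in which $\lim_NV_N=\bar V<V$.
\end{proposition}

\begin{proof}
Choose $s>0$ such that $G$ is not affine on $[w-s,w+s]$, and set
\[
\theta=\frac{G(w+s)-G(w-s)}{2s},\qquad g=\frac{G(w+s)+G(w-s)}2-G(w)>0.
\]
Then $G(w\pm s)\mp\theta s=G(w)+g$. Let $A=[0,1]$ and $q_{12}=q_{21}=1+a$. Let $\bar x_t=(1-e^{-3t})/6$ and $f(p)=s\,x(p)/\int_0^1\bar x_tdt$. We take
\[
c_1=c_2=f(p)+\frac\gamma2a^2,\qquad c_0=-\theta f(p),\qquad C_0=\lambda\big(\bar x_1^2-x(p)^2\big),
\]
with $\lambda$ large and $\gamma>0$ small.

Consider an equilibrium of the field without lotteries. The path $x_t=x(p_t)$ is deterministic and satisfies $|\dot x_t+3x_t|\le\frac12$. Hence $e^{3t}(\bar x_t\mp x_t)$ is nonnegative and nondecreasing for both signs. Let $F=\int_0^1f(p_t)dt$, and choose the sign so that $\pm x_1\ge0$. Then
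\[
|F\mp s|\le b\,(\bar x_1^2-x_1^2),
\]
with $b$ depending only on $s$. The constraint $J\le\kappa$ gives $\E U(\xi)\ge w+F$. By Jensen's inequality, if $\lambda\ge\theta_+b$, the principal's cost is at least
\[
G(w+F)-\theta F+\lambda(\bar x_1^2-x_1^2)\ge G(w)+g.
\]
Thus $V\ge G(w)+g$ for every $\gamma$.

With lotteries, draw a common fair sign $\sigma$ at time $0$ and give the agent the bet $-\sigma s$. Offer the reward $z=\gamma$ for jumps into state $1$ if $\sigma=1$, and for jumps into state $2$ if $\sigma=-1$. Offer no reward for the other jumps. The best responses are $a=1$ and $a=0$ respectively, so $x_t=\sigma\bar x_t$ and $F=\sigma s$. The term $C_0$ vanishes, the integral of $c_0$ has mean zero, and $\E|W_T-w|\le5\gamma$. Therefore $\bar V\le G(w)+5\theta_+\gamma<V$ for small $\gamma$. We conclude with Theorem \ref{t:main}.
\end{proof}

Theorems \ref{t:main} and \ref{t:rn} and Proposition \ref{p:gap} together give the following dichotomy. For a utility $U$ in our class, the value of \cite{CW} is the limit of the $N$-agent values in every model satisfying our assumptions if and only if $U$ is affine.

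\end{document}
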